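\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Product Availability and Buyer Welfare in Search Markets:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent When sellers know how many rivals they face and buyers do not, making the product more available can weaken search, raise prices and harm buyers. We give a short, self-contained proof of this result of Atayev. The ratio of the average price paid to the price paid by the more intensive searchers is a harmonic mean, and is therefore concave in the share of the less intensive searchers. This one fact locates the stable equilibrium and signs the effects on search, prices and welfare.
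\end{abstract}

\section{Introduction}

In the theory of simultaneous search that follows \citet{burdettjudd1983}, buyers pay to compare offers because prices differ, and their comparisons keep prices down. \citet{atayev2022} adds uncertainty about how many firms carry the product, a number that only the sellers observe. His main result, Proposition 6 of that paper, shows that greater availability can harm buyers.\footnote{Statement numbers and descriptions of proofs refer to the arXiv version of September 2021.} Crowded markets become more likely, buyers search less, and prices rise so much in the thin market that buyers lose overall.

The original proof has three stages. Four claims about the hypergeometric distribution show that an extra search is beneficial. An induction over the higher derivatives of generating functions shows that the benefit is concave. Finally, the equilibrium condition is differentiated, and the welfare effect is reduced to the Cauchy--Schwarz inequality.

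We replace these stages by one observation. Let $q$ be the share of buyers who search less. In the thin market, let $H(q)$ be the average price paid divided by the price paid by those who search more. Then $H(q)$ is the harmonic mean of quantities that are affine in $q$, so it is concave. The equilibrium lies where the graph of $H$ meets a horizontal line. Up to a constant, buyers' outlay is inversely proportional to the slope of the chord from $(0,H(0))$ to that point. Greater availability lifts the line, the stable intersection moves to the right, and the chord flattens. The only inequality needed is the convexity of $1/t$.

Section \ref{s:lit} discusses earlier work and Section \ref{s:model} describes the model. Section \ref{s:eq} finds the equilibrium, Section \ref{s:cs} gives the main result, and Section \ref{s:ext} covers two extensions. Section \ref{s:con} concludes. The appendix proves every lemma and proposition from first principles.

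\section{Related Literature}\label{s:lit}

The closest work is \citet{atayev2022}, which contains the only earlier proof we know. The model and the result are his, as is the device of measuring welfare by the payoff of the more intensive searchers. His Cauchy--Schwarz step is a differential form of our statement that the chord flattens. Our contribution is the harmonic-mean representation, in which that step and the concavity of the benefit of search both follow from one elementary fact. His paper also classifies the other equilibria of the model. The main result does not need that classification, and we do not revisit it.

The economic mechanism has antecedents in \citet{fershtmanfishman1994} and \citet{armstrongetal2009}, where a price cap discourages search and can raise the prices paid.

Our tools are standard. That industry profit equals the value of the captive buyers goes back to \citet{varian1980} and \citet{burdettjudd1983}. Prices are indexed by their quantiles in \citet{moragaetal2017} and in Atayev's paper. Uniqueness in the pricing game is due to \citet{johnenronayne2021}. Concavity of the harmonic mean is Minkowski's inequality with exponent $-1$ \citep{hlp1952}. We include proofs of what we use.

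\section{Model}\label{s:model}

\subsection{Assumptions and Equilibrium Concept}

There are $N\ge3$ firms. With probability $\theta_n$, exactly $n$ of them are \emph{sellers} of a homogeneous good produced at zero cost. Sellers observe $n$ and simultaneously choose nonnegative prices, possibly at random. A unit mass of buyers each value one unit at $v>0$. Without observing $n$ or prices, a buyer chooses $\ell\in\{1,\dots,N\}$, pays $(\ell-1)c$ with $c>0$, and samples $\ell$ distinct firms uniformly at random. She buys at the lowest price she finds if it is at most $v$, breaking ties uniformly. The solution concept is Bayesian Nash equilibrium (BNE).

Let $m$ be the smallest $n\ge2$ with $\theta_n>0$; this is Atayev's $\underline n$. As in his result, assume $m\le N-1$, and put
\[
k=N-m+1 .
\]
We study BNEs in which a share $q\in(0,1)$ of buyers search $k$ firms and the rest search $k+1$. We call these buyers \emph{light} and \emph{heavy}, and such a BNE \emph{mixed}. A larger $q$ means less search.

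A mixed BNE is \emph{stable} if buyers' incentives reverse small perturbations of $q$. That is, once prices adjust to a share slightly above $q$, the benefit of the $(k+1)$th search exceeds $c$, and at a share slightly below $q$ it falls short of $c$.

\subsection{Market Outcomes}

Buyers' \emph{welfare} $V$ is their expected surplus net of search costs. The \emph{expected price paid} is
\[
E=\frac{1}{1-\theta_0}\sum_{n\ge1}\theta_n\bar p_n ,
\]
where $\bar p_n$ is the average price paid by those who purchase when there are $n$ sellers. Thus we condition on a purchase market by market, as Atayev does in proving his Proposition 8. We return to this convention at the end of Section \ref{s:cs}.

\section{Equilibrium Analysis}\label{s:eq}

\subsection{Preliminary Results}

We first recall how sellers price. In a market with $n\ge2$ sellers, let $\beta_d$ be the share of buyers who see exactly $d$ prices, and let $\beta(x)=\sum_d\beta_dx^d$.

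\begin{lemma}\label{lem:price}
\emph{(a)} If $\beta_0=\beta_1=0$, pricing at zero is an equilibrium, and in every pricing equilibrium buyers purchase at price zero.

\emph{(b)} If $\beta_1,\beta_2>0$, the pricing equilibrium is unique. Each seller independently draws a rank $x$ uniformly from $[0,1]$ and charges $v\beta_1/\beta'(x)$.
\end{lemma}

Part (a) is Bertrand competition. In part (b), a seller of rank $x$ undercuts each rival with probability $x$ and so has demand $\beta'(x)/n$. She earns exactly what she could get from her captive buyers.

\subsection{Mixed Search Strategy}

A light buyer skips $m-1$ firms and a heavy buyer skips $m-2$. When $n>m$, everyone therefore sees at least two prices and pays zero. When $n\le1$, no buyer obtains any surplus, since a monopolist charges $v$. So the extra search matters only when $n=m$.

In that market, a light buyer sees at least one price, and exactly one with some probability $\sigma>0$. A heavy buyer sees at least two prices, and exactly two with positive probability. Let $f$ and $g$ be the derivatives of the probability generating functions of the number of prices seen by a light and a heavy buyer. They are polynomials that do not depend on the probabilities $\theta_n$. Both are positive on $(0,1]$, with $f(0)=\sigma$ and $g(0)=0$. By Lemma \ref{lem:price}(b), the price at rank $x$ is
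\begin{equation}\label{eq:p}
p_q(x)=\frac{\sigma vq}{qf(x)+(1-q)g(x)} .
\end{equation}
The highest of $d$ ranks has density $d\,x^{d-1}$. Hence light and heavy buyers pay on average
\[
A(q)=\int_0^1p_qf\,dx\qquad\text{and}\qquad B(q)=\int_0^1p_qg\,dx .
\]
By \eqref{eq:p}, the average price paid in this market is
\begin{equation}\label{eq:rev}
qA+(1-q)B=\sigma vq .
\end{equation}

Now define, for $q\in[0,1]$,
\[
H(q)=\left(\int_0^1\frac{dx}{u_q(x)}\right)^{-1},
\qquad u_q=1-q+q\,\frac fg .
\]
This is the harmonic mean of $u_q$. Equations \eqref{eq:p} and \eqref{eq:rev} give, in turn,
\begin{equation}\label{eq:AB}
B=\frac{\sigma vq}{H(q)}\qquad\text{and}\qquad A-B=\sigma v\,\frac{H(q)-1}{H(q)} .
\end{equation}

\begin{lemma}\label{lem:H}
$H$ is continuous and strictly concave on $[0,1]$, with $H(0)=1$ and $H>1$ on $(0,1)$.
\end{lemma}

\subsection{Stability}

The benefit of the $(k+1)$th search is $\theta_m(A-B)$. Buyers are therefore indifferent between being light and being heavy when
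\begin{equation}\label{eq:IC}
\Gamma(q)\equiv\theta_m\sigma v\left(1-\frac1{H(q)}\right)=c .
\end{equation}
For given parameters, this fixes the height of $H$. Let $\hat q\in(0,1]$ be the maximizer of $H$, and let $\bar c=\Gamma(\hat q)>0$.

\begin{proposition}\label{prop:eq}
A stable mixed BNE exists if and only if $c<\bar c$. Its share $q$ is the unique solution of \eqref{eq:IC} in $(0,\hat q)$.
\end{proposition}

The stable equilibrium thus lies on the rising part of $H$. There, a fall in search raises the benefit of searching.

\section{Comparative Statics}\label{s:cs}

In a mixed BNE, \eqref{eq:IC} and \eqref{eq:AB} let us eliminate $\theta_m$ from a heavy buyer's expected payment:
\begin{equation}\label{eq:T}
\theta_mB=c\,\frac{B}{A-B}=\frac{c\,q}{H(q)-1}\equiv T(q).
\end{equation}
Since $(H(q)-1)/q$ is the slope of the chord of $H$ from $0$ to $q$, Lemma \ref{lem:H} shows that \emph{$T$ is strictly increasing}. By indifference, every buyer has a heavy buyer's payoff. By \eqref{eq:rev} and \eqref{eq:IC}, $\theta_m\bar p_m=\theta_mB+cq$. Therefore
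\begin{equation}\label{eq:VE}
V=(1-\theta_0-\theta_1)v-kc-T(q),
\qquad
E=\frac{\theta_1v+cq+T(q)}{1-\theta_0}.
\end{equation}
These two formulas yield Atayev's main result.

\begin{proposition}\label{prop:main}
Start from a stable mixed BNE, and move a small probability $\varepsilon>0$ from $\theta_j$ to $\theta_i$, where $i>j\ge1$. The stable equilibrium persists, and:
\begin{itemize}
\item[(i)] if $j=1$, search weakly increases, the expected price paid falls, and welfare rises;
\item[(ii)] if $j\ge m+1$, search, the expected price paid and welfare are unchanged;
\item[(iii)] if $j=m$, search decreases, the expected price paid rises, and welfare falls.
\end{itemize}
When $i\ge m$, the same holds for a shift of any size after which $c<\bar c$.
\end{proposition}

Figure \ref{fig} shows part (iii). Lowering $\theta_m$ raises the height that \eqref{eq:IC} requires of $H$. The stable share moves from $q$ to $q'$, the chord flattens, and $T$ rises. The direct and indirect effects of availability need not be weighed against each other, because $T$ includes both.

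\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.6,yscale=1.1]
\draw[->] (0,0)--(4.8,0);
\draw[->] (0,0)--(0,3.4);
\draw[thick,domain=0:4.4,samples=60] plot (\x,{\x*(6-\x)/3}) node[right]{$H$};
\node[left] at (0,0) {$1$};
\draw[dashed] (0,1.387)--(4.2,1.387);
\draw[dashed] (0,2.597)--(3.8,2.597);
\draw (0,0)--(0.8,1.387);
\draw (0,0)--(1.9,2.597);
\draw[dotted] (0.8,1.387)--(0.8,0) node[below]{$q\vphantom{'}$};
\draw[dotted] (1.9,2.597)--(1.9,0) node[below]{$q'$};
\draw[dotted] (3,3)--(3,0) node[below]{$\hat q$};
\end{tikzpicture}
\caption{The effect of a fall in $\theta_m$ (schematic).}\label{fig}
\end{figure}

The convention in the definition of $E$ matters. One could instead pool all markets and divide total revenue by total sales, which gives
\[
\frac{\theta_1\rho v+\theta_m\sigma vq}{\theta_1\rho+1-\theta_0-\theta_1},
\qquad \rho=\frac{k+1-q}{N},
\]
where $\rho$ is the probability of finding a monopolist. This equals $E$ when $\theta_1=0$. When $\theta_1>0$, the price claim in (iii) can be false for the pooled measure, so it cannot be the right reading of the result. To see this, fix $\theta_0$, $\theta_1$ and two shares $q<q'$ in $(0,\hat q)$. Choose the two values of $\theta_m$ that support them in \eqref{eq:IC}, and put the remaining probability on $n=N$. Both values vanish as $c\to0$. The pooled price then tends to $\theta_1\rho v/(\theta_1\rho+1-\theta_0-\theta_1)$, which is lower at $q'$ than at $q$. The claims about search and welfare involve no such convention.

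\section{Extensions}\label{s:ext}

The argument does not use the coefficients of $f$ and $g$. It therefore also gives the comparative statics, for $i\ge m$, in two variants that Atayev treats separately.

\subsection{Noisy Search}

Suppose that search technology $\ell$ costs $(\ell-1)c$ and reveals a random number, at least $\ell$, of firms. Suppose also that technology $k$ reveals exactly $k$ firms with positive probability. Then $f$ and $g$ become mixtures of polynomials of the same kind. We still have $f(0)>0=g(0)$, and $\beta_1,\beta_2>0$ when $n=m$. So $H$ is strictly concave and \eqref{eq:p}--\eqref{eq:VE} are unchanged. Parts (i)--(iii) hold for any two stable BNEs in which buyers mix over technologies $k$ and $k+1$.

\subsection{Search Cost Heterogeneity}

Let $m=2$, and let a share $\lambda\in(0,1)$ of buyers see all prices for free. A heavy buyer now searches all $N$ firms, so sellers face the costless buyers as they face heavy ones. Equations \eqref{eq:p}--\eqref{eq:VE} hold with $q<1-\lambda$ denoting the share of light buyers in the whole population and $V$ the welfare of costly buyers. Parts (i)--(iii) follow for any two stable mixed BNEs. The welfare of costless buyers, which Atayev leaves open, is $V+kc$ and so moves in the same direction.

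\section{Conclusion}\label{s:con}

The harm from greater availability follows from the concavity of one harmonic mean. Concavity places the stable equilibrium on the rising part of the curve, so search falls. It also makes the chord flatten, so prices rise and welfare falls. The sampling process matters only in that prices are dispersed in a single market, and that in this market the heavy buyers are never captive.

\appendix

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:price}}

Let $\pi_s$ be seller $s$'s equilibrium profit, and $y_s(p)$ the probability that she charges at least $p$. If she won all ties, her demand at $p\le v$ would be
\[
D_s(p)=\sum_{S\ni s}\frac{\beta_{|S|}}{\binom n{|S|}}\prod_{t\in S\setminus\{s\}}y_t(p),
\]
where $S$ ranges over sets of sellers. She can undercut any price slightly, so $\pi_s\ge pD_s(p)$ for all $p\in(0,v]$. At an optimal price in $(0,v]$, equality holds and she almost surely makes no sales through ties. Almost every price she charges is optimal.

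(a) Pricing at zero is clearly an equilibrium. Suppose that in some equilibrium a buyer sees only positive prices with positive probability, say those of a set $S$. Any seller can then earn a positive profit by charging a small price to samples made up of herself and $|S|-1$ other members of $S$. So all profits are positive and prices lie in $(0,v]$. Let $\bar p$ be the highest point of any support, say that of $s$. Left-continuity of $D_s$ gives $\bar pD_s(\bar p)=\pi_s>0$. As $\beta_1=0$, some rival has an atom at $\bar p$. This rival earns a positive profit at $\bar p$, but can sell there only through ties, a contradiction.

(b) Each profit is at least $v\beta_1/n>0$, so prices lie in $(0,v]$ and are bounded away from zero. We claim that
\[
\pi_s\ge\pi_t\quad\Longrightarrow\quad y_s\le y_t .
\]
Suppose $y_s(p_0)>y_t(p_0)$. Seller $s$ puts probability at most $y_t(p_0)$ on prices $p$ with $y_s(p)\le y_t(p_0)$. She therefore has an optimal price $p\ge p_0$ with $y_s(p)>y_t(p_0)\ge y_t(p)$. Since $\beta_2>0$, we get $\pi_t\ge pD_t(p)>pD_s(p)=\pi_s$, which proves the claim.

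By the claim, the support of a most profitable seller $s$ contains the lowest point $\underline p$ of all the supports. Hence $\pi_s\le\underline p\,\beta'(1)/n=\underline p\,D_t(\underline p)\le\pi_t$ for every $t$. So all sellers earn the same profit $\pi$ and, by the claim again, have the same $y$. There are no atoms, since these would produce ties. Thus the rank $x=y(p)$ of a seller's price is uniform, and $p\,\beta'(x)=n\pi$ almost surely. Letting $x\to0$ gives $n\pi\le v\beta_1$, so $n\pi=v\beta_1$ and $p=v\beta_1/\beta'(x)$.

Conversely, against this strategy every price in $[v\beta_1/\beta'(1),v]$ earns $v\beta_1/n$, and every other price earns less. \qed

\subsection{Proof of Lemma \ref{lem:H}}

Clearly $H(0)=1$. Continuity follows from the bound $1/u_q\le\max\{1,g/f\}$, where $f\ge\sigma$. For $q\in(0,1)$, a light buyer's extra search sometimes uncovers a strictly lower price. So $A>B$, and $H(q)>1$ by \eqref{eq:AB}.

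For concavity, let $q=wa+(1-w)b$ with $a\ne b$ in $[0,1]$ and $0<w<1$. Put $M=wH(a)+(1-w)H(b)$ and $\mu=wH(a)/M$. Since $u_q$ is affine in $q$,
\[
\frac{u_q}{M}=\mu\,\frac{u_a}{H(a)}+(1-\mu)\,\frac{u_b}{H(b)} .
\]
Convexity of $1/t$ gives
\[
\frac{M}{H(q)}=\int_0^1\frac{M}{u_q}\,dx
\le\mu\int_0^1\frac{H(a)}{u_a}\,dx+(1-\mu)\int_0^1\frac{H(b)}{u_b}\,dx=1 .
\]
Equality would make $u_a/u_b$, and hence $f/g$, constant. This is impossible because $f(0)>0=g(0)$. So $H(q)>M$. \qed

\subsection{Proof of Proposition \ref{prop:eq}}

We first check that indifference between $k$ and $k+1$ searches makes both optimal. Count a failure to purchase as a payment of $v$. A buyer's expected payment is then the integral over $t\in[0,v)$ of the probability that she finds no price of at most $t$. If $z$ firms charge at most $t$, this probability is $\binom{N-\ell}{z}/\binom Nz$ after $\ell$ searches, which is convex in $\ell$ by Pascal's rule. Her total outlay is therefore convex in $\ell$, and equal values at adjacent points are minima. With Lemma \ref{lem:price}, this shows that the shares of mixed BNEs are exactly the solutions of \eqref{eq:IC} in $(0,1)$.

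By Lemma \ref{lem:H}, $\Gamma$ rises continuously and strictly from $0$ to $\bar c$ on $[0,\hat q]$, and falls strictly thereafter. A solution is thus stable exactly when it lies in $(0,\hat q)$. There is one such solution if $c<\bar c$, and none otherwise. \qed

\subsection{Proof of Proposition \ref{prop:main}}

Let $i\ge m$. The inequality $c<\bar c$ survives a small shift, and whenever it holds Proposition \ref{prop:eq} applies with the same $H$. Since $H$ increases on $(0,\hat q)$, equation \eqref{eq:IC} shows that the stable $q$ depends on $\theta$ only through $\theta_m$, and is strictly decreasing in $\theta_m$. Now use \eqref{eq:VE}, in which $\theta_0$ is fixed and $T$ is strictly increasing.
\begin{itemize}
\item[(i)] $\theta_1$ falls and $\theta_m$ weakly rises. So $q$ weakly falls, $E$ falls and $V$ rises.
\item[(ii)] $\theta_1$ and $\theta_m$ are unchanged, and so are $q$, $E$ and $V$.
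\item[(iii)] $\theta_1$ is unchanged and $\theta_m$ falls. So $q$ and $E$ rise and $V$ falls.
\end{itemize}

Only $j=1<i<m$ remains. This shift creates a new smallest oligopoly. The original proof does not treat it, but the wording of the result allows it, so we include it, keeping $m$ and $k$ at their initial values. Lemma \ref{lem:price}(b) applies to the market with $i$ sellers, because a light buyer may see exactly one or exactly two prices there. At share $r$, the benefit of the extra search becomes $\Gamma(r)+\varepsilon\Gamma_i(r)$, where $\Gamma_i\ge0$ is the benefit in that market. The price formula makes $\Gamma$ and $\Gamma_i$ smooth on $(0,1)$, and $\Gamma'(q)>0$ by Lemma \ref{lem:H}. For small $\varepsilon$, the implicit function theorem gives a unique nearby share $q'$ at which the benefit equals $c$, and the benefit is increasing there. The first paragraph of the previous proof shows that this is a BNE, and it is stable.

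Since $\Gamma(q')\le c$, we have $q'\le q$. By \eqref{eq:p} and \eqref{eq:rev}, neither $B$ nor $\bar p_m$ rises. Meanwhile, with probability $\varepsilon$, a monopoly is replaced by a market in which buyers sometimes purchase and prices are almost surely below $v$. So $E$ falls, and the heavy buyer's payoff $V$ rises. \qed

\begin{thebibliography}{9}

\bibitem[Armstrong et al.(2009)]{armstrongetal2009}
Armstrong, M., J. Vickers, and J. Zhou (2009): ``Consumer Protection and the Incentive to Become Informed,'' \emph{Journal of the European Economic Association}, 7, 399--410.

\bibitem[Atayev(2022)]{atayev2022}
Atayev, A. (2022): ``Uncertain Product Availability in Search Markets,'' \emph{Journal of Economic Theory}, 204, 105524; arXiv:2109.15211.

\bibitem[Burdett and Judd(1983)]{burdettjudd1983}
Burdett, K., and K. L. Judd (1983): ``Equilibrium Price Dispersion,'' \emph{Econometrica}, 51, 955--969.

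\bibitem[Fershtman and Fishman(1994)]{fershtmanfishman1994}
Fershtman, C., and A. Fishman (1994): ``The `Perverse' Effects of Wage and Price Controls in Search Markets,'' \emph{European Economic Review}, 38, 1099--1112.

\bibitem[Hardy et al.(1952)]{hlp1952}
Hardy, G. H., J. E. Littlewood, and G. P\'olya (1952): \emph{Inequalities}, 2nd ed., Cambridge University Press.

\bibitem[Johnen and Ronayne(2021)]{johnenronayne2021}
Johnen, J., and D. Ronayne (2021): ``The Only Dance in Town: Unique Equilibrium in a Generalized Model of Price Competition,'' \emph{Journal of Industrial Economics}, 69, 595--614.

\bibitem[Moraga-Gonz\'alez et al.(2017)]{moragaetal2017}
Moraga-Gonz\'alez, J. L., Z. S\'andor, and M. R. Wildenbeest (2017): ``Nonsequential Search Equilibrium with Search Cost Heterogeneity,'' \emph{International Journal of Industrial Organization}, 50, 392--414.

\bibitem[Varian(1980)]{varian1980}
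Varian, H. R. (1980): ``A Model of Sales,'' \emph{American Economic Review}, 70, 651--659.

\end{thebibliography}

\end{document}
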